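\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\dB}{\overline{\dim}_{\mathrm{B}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Embeddings and the Assouad spectrum]{Embeddings and the Assouad spectrum:\\ sharp H\"older exponents in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an embedding theorem for the Assouad spectrum. If $X$ is a compact metric space and $n>2\dA^\theta X$, then $X$ has a Lipschitz embedding into $\R^n$ whose inverse is $\theta$-H\"older. Thus the parameter of the spectrum is itself the H\"older exponent. Neither a doubling property nor a linear structure is needed. For even $n$ the criterion is sharp among the spaces with any prescribed spectrum. As $\theta\to0$ it gives the Ma\~n\'e--Hunt--Kaloshin bound for all compact metric spaces, and at the other extreme we show that $n>2\dA X$ suffices for an embedding which is bi-Lipschitz up to a logarithmic factor.

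We also prove a converse to the bi-H\"older distortion estimates of Fraser and Yu. For every compact doubling space and every pair of H\"older exponents, the spectrum determines the least dimension of a Euclidean target up to an additive error which is independent of the exponents. For small exponents it determines exactly how far a bi-H\"older map can lower the Assouad dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Embeddings and the spectrum, summary of results, and organisation of paper}

A compact metric space of topological dimension $k$ is homeomorphic to a subset of $\R^{2k+1}$. This theorem of Menger and N\"obeling has two well-known quantitative descendants, attached to two different notions of dimension. Assouad \cite{Assouad} proved that if $(X,d)$ has finite Assouad dimension, then $(X,d^\alpha)$ is bi-Lipschitz equivalent to a Euclidean set for each $\alpha\in(0,1)$. Naor and Neiman \cite{NN} showed that the dimension of the target can be kept bounded as $\alpha\to1$. The other line of work uses the upper box dimension and goes back to Ma\~n\'e \cite{Mane}. After Foias and Olson \cite{FO}, Hunt and Kaloshin \cite{HK} proved that almost every linear map into $\R^n$ has a $\theta$-H\"older inverse on a given compact Euclidean set $X$, provided
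\begin{equation}\label{HKbound}
\theta \ < \ 1-\frac{2\,\dB X}{n}.
\end{equation}
For subsets of Banach spaces, and hence for general metric spaces, the linear method gives smaller exponents or needs additional hypotheses, see \cite{HK,MR}. Olson and Robinson \cite{OR} obtained embeddings with only logarithmic distortion, under an assumption on the Assouad dimension of the difference set $X-X$.

Fraser and Yu \cite{FY} introduced the Assouad spectrum $\theta\mapsto\dA^\theta X$, which lies between the upper box and Assouad dimensions, and named embedding theory as a subject where they expected it to be useful. Their distortion estimates \cite[Proposition 4.7 and Theorem 4.11]{FY} show that the spectrum \emph{obstructs} bi-H\"older maps. The spectrum is now well understood \cite{Fraser,Rutar}, but to our knowledge it has not been shown to \emph{produce} embeddings of prescribed regularity. The closest work we know is that of Chrontsios-Garitsis and Troscheit \cite{CT}, who construct non-injective `weak embeddings' of spaces with finite box dimension.

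Our main result is that
\[
n>2\dA^\theta X \quad \Longrightarrow \quad d(x,y)^{1/\theta} \ \lesssim \ |f(x)-f(y)| \ \lesssim \ d(x,y)
\]
for some $f:X\to\R^n$, whenever $X$ is a compact metric space. This is Theorem \ref{main}. It comes with the following complements.
\begin{enumerate}
\item For \emph{every} compact metric space, the least admissible $n$ is comparable to $\dA^\theta X$, with constants depending only on $\theta$, see Corollary \ref{twosided}.
\item For even $n$ the criterion is sharp among the spaces with any given spectrum, see Theorem \ref{sharp}.
\item The range \eqref{HKbound} holds for all compact metric spaces. For even $n$ it cannot be enlarged, even by non-linear maps, see Corollaries \ref{box} and \ref{boxsharp}.
\item A compact metric space has a quasi-Lipschitz embedding into some Euclidean space if and only if its spectrum is bounded, see Corollary \ref{quasi}. This applies to spaces such as the Brownian sphere, for which Assouad's theorem is unavailable.
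\item If $n>2\dA X$, then the embedding can be made bi-Lipschitz up to a power of a logarithm, with no hypothesis on a difference set, see Theorem \ref{endpoint}.
\end{enumerate}
We then turn to general bi-H\"older maps of doubling spaces, and show that the obstruction found in \cite{FY} is essentially the only one.
\begin{enumerate}
\item For small exponents, we give an exact formula for the infimum of the Assouad dimensions of the bi-H\"older images of $X$, see Theorem \ref{images}.
\item For all exponents, the same formula gives the least dimension of a Euclidean target up to an additive error of $4\dA X+3$, see Theorem \ref{additive}.
\item Consequently, the Legendre transform of the spectrum can be read off from the Euclidean embeddings of $X$, see Corollary \ref{legendre}.
\end{enumerate}
Our maps are not linear. We also stop short of a sharp result for odd $n$, where a gap of $1/2$ remains between the values of the spectrum covered by Theorems \ref{main} and \ref{sharp}. This and other problems are discussed in Section \ref{open}.

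The embeddings are sums, over a sequence of scales, of random functions supported on the members of padded partitions. This framework is standard, see \cite{GKL,ABN,NN}, and the choices are usually made with the Lov\'asz local lemma. The difficulty in Theorem \ref{main} is that a pair of points must be separated to a precision far finer than their distance, so that many coarser and many finer scales interfere with it. We deal with this by restricting each random coefficient to a short list, and finding an entry of the list which works against all possible choices from the other lists.

We now recall the definitions. Let $N(E,r)$ be the least number of closed balls of radius $r$ needed to cover $E\subseteq X$. The \emph{Assouad dimension} $\dA X$ is the infimum of those $s$ for which there is a constant $C$ with
\[
N\big(B(x,R),r\big) \ \leq \ C(R/r)^s \qquad (x\in X,\ 0<r<R<1).
\]
The space is \emph{doubling} if $\dA X<\infty$. For $\theta\in(0,1)$, the value $\dA^\theta X$ of the \emph{Assouad spectrum} is defined in the same way using only the pairs with $r=R^{1/\theta}$. We put $\dA^0X=\dB X$, the upper box dimension.

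For $0<\alpha<\beta$, a map $f$ from $X$ to a metric space $(Y,d')$ is an \emph{$(\alpha,\beta)$-embedding} if there is a constant $C$ such that
\[
C^{-1}d(x,y)^\beta \ \leq \ d'\big(f(x),f(y)\big) \ \leq \ C\,d(x,y)^\alpha \qquad (x,y\in X).
\]
A $(1,1/\theta)$-embedding is therefore a Lipschitz map with a $\theta$-H\"older inverse. We write $n_X(\alpha,\beta)$ for the least $n\geq1$ such that $X$ has an $(\alpha,\beta)$-embedding into $\R^n$, and set $n_X(\alpha,\beta)=\infty$ if there is none.

\section{Notation and preliminaries}

Throughout, $(X,d)$ is a non-empty compact metric space and $\R^n$ carries the maximum norm. The notation $A\lesssim B$ means $A\leq CB$ for a constant $C$ which does not depend on the points and scales involved, and $A\asymp B$ means $A\lesssim B\lesssim A$. Minimum, maximum and integer part are denoted by $\wedge$, $\vee$ and $[\,\cdot\,]$. An \emph{$r$-net} is a maximal $r$-separated set.

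For $\theta\in[0,1)$ put
\[
\psi_X(\theta) \ = \ (1-\theta)\dA^\theta X \ = \ \limsup_{r\to0}\ \sup_{x\in X}\ \frac{\log N(B(x,r^\theta),r)}{-\log r}.
\]
The last expression shows that $\psi_X$ is non-increasing. By \cite[Proposition 3.1]{FY},
\begin{equation}\label{general}
\dB X \ \leq \ \dA^\theta X \ \leq \ \frac{\dB X}{1-\theta}\wedge\dA X.
\end{equation}
The first inequality needs no finiteness assumption. Indeed, if $\dA^\theta X<s$ then $N(X,R^{1/\theta})\lesssim (R/R^{1/\theta})^sN(X,R)$, and $O(\log\log(1/r))$ applications of this give $N(X,r)\leq r^{-s-o(1)}$.

The obstruction to bi-H\"older embedding is the quantity
\[
\Lambda_X(\alpha,\beta) \ = \ \sup_{0\leq\theta<1}\ \frac{(1-\theta)\dA^\theta X}{\beta-\alpha\theta}.
\]
The following is \cite[Theorem 4.11]{FY}, with the same argument applied at every $\theta$.

\begin{prop}\label{obstruction}
If $f$ is an $(\alpha,\beta)$-embedding of $X$, then $\dA f(X)\geq\Lambda_X(\alpha,\beta)$. In particular, $n_X(\alpha,\beta)\geq\Lambda_X(\alpha,\beta)$.
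\end{prop}

\begin{proof}
An $r$-net of $B(x,r^\theta)$ has at least $N(B(x,r^\theta),r)$ points. Its image has separation $\gtrsim r^\beta$ and diameter $\lesssim r^{\alpha\theta}$. Hence $\psi_X(\theta)\leq(\beta-\alpha\theta)\dA f(X)$.
\end{proof}

We use the Lov\'asz local lemma in the following form \cite[Chapter 5]{AS}. Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that, for each event, the probabilities of all events sharing a variable with it (itself included) sum to at most $1/4$. Then with positive probability none of the events occurs.

An \emph{$(r,\rho)$-system} is a finite collection of finite partitions of $X$ into sets of diameter at most $r$, such that every ball of radius $\rho$ lies in a member of one of the partitions. One always exists if $4\rho\leq r$: for each $w$ in a $\rho$-net, take a partition having $B(w,2\rho)$ as a member. We need two more economical constructions. The first is a metric version of Ostrand's covering theorem \cite{Ostrand}, obtained by the random method of \cite{GKL}.

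\begin{lma}\label{ostrand}
Let $k\geq0$ and $m\geq1$ be integers with $\dA X<k+1$. There is $t\in(0,1/4)$ such that for every $r\in(0,1]$ there are $m$ partitions of $X$ with the following properties. Each has $\lesssim r^{-k-1}$ members, all of diameter at most $r$, and every ball of radius $tr$ is split by at most $k$ of the partitions.
\end{lma}

\begin{proof}
Fix $s$ with $\dA X<s<k+1$ and an ordered $r/4$-net $Z$. Choose independent radii $R_z$, $z\in Z$, uniformly from $[r/4,r/2]$. Partition $X$ by assigning $x$ to the first $z$ with $d(x,z)\leq R_z$. Do this $m$ times independently.

A ball $B(w,2tr)$ can be split only if $|d(w,z)-R_z|\leq2tr$ for one of the boundedly many $z\in Z\cap B(w,r)$. The probability that it is split by $k+1$ of the partitions is therefore $\lesssim t^{k+1}$. As $w$ ranges over a $tr$-net, each of these events shares variables with $\lesssim t^{-s}$ others. For small $t$ the local lemma applies.
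\end{proof}

The second does not need the doubling property. It uses the exponential shifts of Miller, Peng and Xu \cite{MPX}.

\begin{lma}\label{shifts}
Suppose that $\dB X<\infty$ and let $r_i=4^{-i^3}$. For all large $i$ there is an $(r_{i+1},r_{i+2})$-system consisting of $O(i)$ partitions, each with $2^{O(i^3)}$ members.
\end{lma}

\begin{proof}
Let $Z$ be an ordered $r_{i+1}/4$-net, so that $\#Z=2^{O(i^3)}$. Let $\delta_z$, $z\in Z$, be independent exponential variables with mean $\mu=\sqrt{r_{i+1}r_{i+2}}$. Assign $x$ to the first $z$ which maximises $\delta_z-d(x,z)$. If every $\delta_z\leq r_{i+1}/4$, then each point is assigned to some $z$ within distance $r_{i+1}/2$, and the members have diameter at most $r_{i+1}$. This fails with probability at most $\#Z\exp(-r_{i+1}/4\mu)\leq2^{-i^2}$ for large $i$.

Fix $w\in X$. For real $u$ and $h>0$ we have $\mathbb P(\delta_z>u+h)\geq e^{-h/\mu}\,\mathbb P(\delta_z>u)$. Condition on the other variables and sum over $z$. This shows that, with probability at least $e^{-h/\mu}$, the largest of the numbers $\delta_z-d(w,z)$ exceeds all the others by more than $h$. If this happens for $h=4r_{i+2}$, then $B(w,2r_{i+2})$ is not split. So this ball is split with probability at most $4r_{i+2}/\mu\leq2^{-i^2}$.

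Now take $Ci$ independent partitions, with $C$ a large constant, and apply the union bound as $w$ ranges over an $r_{i+2}$-net.
\end{proof}

\section{Lipschitz embeddings with H\"older inverse}

We can now state our main theorem. A single map serves for all admissible exponents.

\begin{thm}\label{main}
Let $X$ be a compact metric space and $n\geq1$. There is a Lipschitz map $f:X\to\R^n$ which is a $(1,1/\theta)$-embedding for every $\theta\in(0,1)$ with
\[
2\dA^\theta X \ < \ n.
\]
\end{thm}

The proof is in Section \ref{mainproof}. Proposition \ref{obstruction} gives a lower bound of the same order, since $(1-\theta)/(1/\theta-\theta)=\theta/(1+\theta)$.

\begin{cor}\label{twosided}
For every compact metric space $X$ and every $\theta\in(0,1)$,
\[
\frac{\theta}{1+\theta}\,\dA^\theta X \ \leq \ n_X(1,1/\theta) \ \leq \ 2\dA^\theta X+1.
\]
\end{cor}

Inserting the general upper bound \eqref{general} into Theorem \ref{main} gives exactly the range of Hunt and Kaloshin.

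\begin{cor}\label{box}
If $n>2\,\dB X$, then $X$ has a Lipschitz embedding into $\R^n$ whose inverse is $\theta$-H\"older for every $\theta\in(0,1)$ satisfying \eqref{HKbound}.
\end{cor}

In the other direction, recall that an injection $f$ is \emph{quasi-Lipschitz} if the ratio $\log|f(x)-f(y)|/\log d(x,y)$ tends to $1$ uniformly as $d(x,y)\to0$.

\begin{cor}\label{quasi}
A compact metric space has a quasi-Lipschitz embedding into some Euclidean space if and only if its Assouad spectrum is bounded. If the spectrum is bounded by $s$, then there is such an embedding into $\R^{[2s]+1}$ which is also Lipschitz.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{main}. A quasi-Lipschitz embedding into $\R^n$ is an $(\alpha,\beta)$-embedding for all $\alpha<1<\beta$. Letting $\alpha,\beta\to1$ in Proposition \ref{obstruction} gives $\dA^\theta X\leq n$ for every $\theta$.
\end{proof}

\begin{example}
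Suppose that $X$ carries a measure $\mu$ such that, for each $\epsilon>0$, $r^{s+\epsilon}\lesssim\mu(B(x,r))\lesssim r^{s-\epsilon}$ uniformly in $x\in X$ and $r\in(0,1)$. Comparing volumes gives $\dA^\theta X\leq s$ for all $\theta$. For the Brownian sphere these estimates hold almost surely with $s=4$: the upper one is in \cite{LeGall}, and the lower one follows from the H\"older continuity of the contour parametrisation. The Brownian sphere therefore has a Lipschitz embedding into $\R^9$ whose inverse is H\"older of every order less than $1$. By contrast, it has infinite Assouad dimension and no quasisymmetric embedding into any Euclidean space \cite{Troscheit}.
\end{example}

If the spectrum is replaced by the Assouad dimension, the loss is only logarithmic.

\begin{thm}\label{endpoint}
If $X$ is a compact metric space and $n>2\dA X$, then there are $f:X\to\R^n$ and $A>0$ such that, for all distinct $x,y\in X$,
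\[
\frac{d(x,y)}{(1+|\log d(x,y)|)^A} \ \lesssim \ |f(x)-f(y)| \ \lesssim \ d(x,y).
\]
\end{thm}

Some loss is necessary, because a ball in the Heisenberg group has no bi-Lipschitz Euclidean embedding. For finite spaces, polylogarithmic distortion in dimension a constant multiple of the doubling dimension is due to Abraham, Bartal and Neiman \cite{ABN}.

\subsection{A selection lemma}

Both theorems follow from one construction. Fix $n$ and scales $r_0,r_1,\dots$ with $r_0\geq\diam X$ and $r_{i+1}\leq r_i/4$. For each $i\geq0$ fix a positive integer $T_i$ and an $(r_{i+1},r_{i+2})$-system consisting of $M_i$ partitions. Let $\mathcal P_i$ be the family of all members of these partitions, where members of different partitions are regarded as distinct. Put
\[
w_i \ = \ \frac{1}{M_i(i+1)^2}.
\]
For $0<\tau\leq r_i$, let $J(\tau)$ be the least $j$ with $r_j\leq\tau$, and define
\begin{equation}\label{pdef}
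p_i(\tau) \ = \ \sup_{x\in X}N\big(B(x,2r_i),\tau\big)^2\ \left(\frac{80\,\tau}{w_ir_{i+2}}\right)^{n}\prod_{j=(i-3)\vee0}^{J(\tau)}T_j^{2M_j}.
\end{equation}

\begin{lma}\label{selection}
Let $0<\tau_i\leq r_i$ and suppose that
\begin{enumerate}
\item[(a)] $\sum_i \#\mathcal P_i\ 2^{-T_i}\prod_{j\leq i}T_j^{M_j}<\infty$;
\item[(b)] $\liminf_{\tau\to0}p_i(\tau)=0$ for each $i$;
\item[(c)] $p_i(\tau_i)\leq1/2$ for all large $i$.
\end{enumerate}
Then there is a Lipschitz map $f:X\to\R^n$ such that $|f(x)-f(y)|\gtrsim\tau_i$ whenever $r_{i+1}<d(x,y)\leq r_i$.
\end{lma}

\begin{proof}
By (a), (b) and (c), after changing finitely many of the $\tau_i$ we may assume that
\begin{equation}\label{budget}
\sum_{i\geq0}\ \#\mathcal P_i\ p_i(\tau_i)^{T_i}\prod_{j\leq i}T_j^{M_j} \ < \ 1.
\end{equation}

For $P\in\mathcal P_i$ define the $1$-Lipschitz function
\[
\phi_P(x) \ = \ \Big(\big(\dist(x,X\setminus P)\wedge r_{i+2}\big)-r_{i+3}\Big)\vee0.
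\]
It vanishes outside $P$, and it is at least $r_{i+2}/2$ at $x$ if $B(x,r_{i+2})\subseteq P$. For distinct members of one partition at level $i$, the sets $\{\phi_P>0\}$ are more than $r_{i+3}$ apart. Given coefficients $\xi_P\in[0,1]^n$, put
\[
f_J \ = \ \sum_{j=0}^J w_j\sum_{P\in\mathcal P_j}\phi_P\,\xi_P, \qquad f \ = \ \lim_{J\to\infty}f_J.
\]
A single partition at level $j$ contributes a $2w_j$-Lipschitz function bounded by $w_jr_{j+2}$. Hence, whatever the coefficients, $f$ and all the $f_J$ are $4$-Lipschitz, and $|f-f_J|\leq r_J$.

Fix $P\in\mathcal P_i$, and write $\tau=\tau_i$ and $J=J(\tau_i)$. Let $\Pi_P$ be the set of pairs $(x,y)$ such that
\[
B(x,r_{i+2})\subseteq P \qquad\text{and}\qquad r_{i+1}<d(x,y)\leq r_i.
\]
All the points involved lie in one ball $B_P$ of radius $2r_i$. So there is $\Pi_P'\subseteq\Pi_P$, with at most $N(B_P,\tau)^2$ elements, such that each pair in $\Pi_P$ is within $2\tau$ of a pair in $\Pi'_P$ in both coordinates. Say that the coefficients are \emph{good at $P$} if
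\begin{equation}\label{good}
|f_J(x)-f_J(y)| \ > \ 20\tau \qquad\text{for all }(x,y)\in\Pi_P'.
\end{equation}
In that case $|f(x)-f(y)|>20\tau-16\tau-2\tau>\tau$ for all $(x,y)\in\Pi_P$. Every pair with $r_{i+1}<d(x,y)\leq r_i$ belongs to $\Pi_P$ for some $P\in\mathcal P_i$. It therefore suffices to find coefficients which are good at every $P$.

Give each member of each $\mathcal P_j$ a \emph{list} of $T_j$ points, chosen independently and uniformly from $[0,1]^n$. Each coefficient will be taken from its list.

Return to our fixed $P\in\mathcal P_i$. If $j\leq i-4$, then $\diam B_P\leq4r_i\leq r_{j+3}$. Thus in each partition at level $j$, at most one member $Q$ has $\phi_Q$ non-zero somewhere on $B_P$. Call these members \emph{old}. A \emph{history} for $P$ is a choice of a position in the list of each old member. There are at most $\prod_{j\leq i}T_j^{M_j}$ histories. Call $\xi\in[0,1]^n$ \emph{safe} for $P$ and a given history if \eqref{good} holds whenever $\xi_P=\xi$, the old coefficients are given by the history, and all remaining coefficients are taken from their lists in any way at all.

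Condition on all the lists except that of $P$, and fix a history and a pair $(x,y)\in\Pi_P'$. At most $2M_j$ members of $\mathcal P_j$ affect $f_J(x)-f_J(y)$. The number of relevant choices of the remaining coefficients is therefore at most the product in \eqref{pdef}. Since $y\notin P$, for each such choice we have
\[
f_J(x)-f_J(y) \ = \ w_i\phi_P(x)\,\xi_P+v
\]
with $v$ fixed and $\phi_P(x)\geq r_{i+2}/2$. The values of $\xi_P$ which violate \eqref{good} for this pair lie in a cube of side $80\tau/(w_ir_{i+2})$. Summing over pairs and choices, the set of unsafe $\xi$ has measure at most $p_i(\tau_i)$. Hence the list of $P$ contains no safe entry for this history with probability at most $p_i(\tau_i)^{T_i}$.

By \eqref{budget}, there is a realisation of the lists in which every $P$ has a safe entry for every history. Now choose the coefficients in order of increasing level. When we reach $P$, its history is already determined, and we take $\xi_P$ to be an entry which is safe for it. The resulting coefficients are good at every $P$.
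\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Let $\Theta=\{\theta\in(0,1):2\dA^\theta X<n\}$. We may assume that $\Theta\neq\emptyset$, so that $2\,\dB X<n$ by \eqref{general}. Take
\[
r_0=1\vee\diam X,\qquad r_i=4^{-i^3}\quad(i\geq1),\qquad T_i=(i+1)^4.
\]
Use the systems of Lemma \ref{shifts} for large $i$, and arbitrary systems for small $i$. Then $M_i=O(i)$ and $\#\mathcal P_i\prod_{j\leq i}T_j^{M_j}=2^{O(i^3)}$, so (a) holds.

Since $J(\tau)=O(|\log\tau|^{1/3})$, we have
\[
\prod_{j\leq J(\tau)}T_j^{2M_j} \ = \ \exp\Big(O\big(J(\tau)^2\log J(\tau)\big)\Big) \ = \ \tau^{-o(1)} \qquad(\tau\to0).
\]
For fixed $i$ this gives $p_i(\tau)\leq\tau^{n-2\dB X-o(1)}$, which proves (b).

Let $\theta\in\Theta$ and choose $s$ with $\dA^\theta X<s<n/2$. For $\tau=(2r_i)^{1/\theta}$ the definition of the spectrum gives $N(B(x,2r_i),\tau)\lesssim(r_i/\tau)^s$. Also $w_ir_{i+2}=r_i^{1+o(1)}$. Therefore
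\begin{equation}\label{eventually}
p_i\big((2r_i)^{1/\theta}\big) \ \leq \ r_i^{(1/\theta-1)(n-2s)-o(1)} \ \leq \ 1/2
\end{equation}
for all sufficiently large $i$, depending on $\theta$.

Choose a non-decreasing sequence $\theta_i\in\Theta$ such that, for each $\theta\in\Theta$, we eventually have $\theta_i\geq\theta$. Let it increase so slowly that \eqref{eventually} holds with $\theta=\theta_i$ for all large $i$. Then (c) holds with $\tau_i=(2r_i)^{1/\theta_i}\wedge r_i$. Let $f$ be the map given by Lemma \ref{selection}. If $\theta\in\Theta$, then $\tau_i\geq r_i^{1/\theta}$ for all large $i$, and so $|f(x)-f(y)|\gtrsim d(x,y)^{1/\theta}$ for all $x,y\in X$. \qed

\subsection{Proof of Theorem \ref{endpoint}}

Choose $s$ with $\dA X<s<n/2$, let $M=[s]+1$, and fix $c\geq2$ with $c(n-2s)>4M$. Take
\[
r_0=1\vee\diam X,\qquad r_i=\big((i+1)!\big)^{-c}\quad(i\geq1),\qquad T_i=(i+1)^2.
\]
Since $r_{i+2}/r_{i+1}\to0$, Lemma \ref{ostrand} with $k=[s]$ and $m=M$ provides systems with $M_i=M$ for all large $i$. We have $\#\mathcal P_i\prod_{j\leq i}T_j^{M_j}=\exp(O(i\log i))$, so (a) holds. Moreover $\prod_{j\leq J}T_j^{2M_j}\lesssim r_J^{-4M/c}$. For fixed $i$ it follows that $p_i(r_J)\lesssim r_J^{\,n-2s-4M/c}\to0$ as $J\to\infty$, which proves (b).

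Let $\tau_i=r_{i+q}$, where $q$ is a fixed positive integer. For large $i$, the three factors in \eqref{pdef} are at most constant multiples of
\[
i^{2scq},\qquad i^{-n(cq-2c-2)}\qquad\text{and}\qquad i^{4M(q+4)}
\]
respectively. The sum of the exponents is
\[
-q\big(c(n-2s)-4M\big)+n(2c+2)+16M,
\]
which is negative if $q$ is large enough. So (c) holds. Finally, if $i\geq1$ and $r_{i+1}<d(x,y)\leq r_i$, then $\tau_i\gtrsim i^{-cq}d(x,y)$ and $i\lesssim|\log d(x,y)|$. Lemma \ref{selection} gives the theorem with $A=cq$. \qed

\section{Sharpness for every spectrum}

We show that the factor $2$ in Theorem \ref{main} is forced by topology, even for countable spaces. The point is that a finite set can imitate a simplicial complex between the two scales seen by the spectrum.

We use the van Kampen--Flores theorem \cite[Chapter 5]{Matousek}: if $\Sigma$ is the $k$-skeleton of a simplex of dimension $2k+2$, then every continuous map $\Sigma\to\R^{2k}$ identifies two points lying in disjoint faces.

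\begin{prop}\label{complexes}
Let $k\geq1$ and $\eta\in(0,1)$. There is a countable compact set $Y\subseteq\R^{2k+1}$ such that
\[
\psi_Y(\vartheta) \ \leq \ k\big(1-(\vartheta\vee\eta)\big) \qquad(0\leq\vartheta<1),
\]
and $Y$ has no $(1,1/\theta)$-embedding into $\R^{2k}$ for any $\theta\in(\eta,1)$.
\end{prop}

\begin{proof}
Realise $\Sigma$ as a simplicial complex in the unit ball of $\R^{2k+1}$, by placing its vertices in general position. Let $R_j=2^{-j}$, let $Y_j$ be an $R_j^{1/\eta}$-net of $R_j\Sigma$, and put $Y=\{0\}\cup\bigcup_{j\geq1}Y_j$.

Fix a small $r>0$. The sets $Y_j$ with $R_j<r$ lie in $B(0,r)$, and there are $O(|\log r|)$ others. Since $\Sigma$ is a finite union of $k$-simplices, each of these others satisfies
\[
N\big(B(x,r^\vartheta)\cap Y_j,r\big)\lesssim r^{-k(1-\vartheta)}
\quad\text{and}\quad
N(Y_j,r)\lesssim\bigg(\frac{R_j}{r\vee R_j^{1/\eta}}\bigg)^{k}\leq r^{-k(1-\eta)}.
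\]
This proves the bound on $\psi_Y$.

Let $f:Y\to\R^{2k}$ be Lipschitz, and extend it coordinatewise to a Lipschitz map on $\R^{2k+1}$. For each $j$, it identifies two points in disjoint faces of $R_j\Sigma$, and these points are at distance $\gtrsim R_j$. For large $j$, the nearest points $x,y\in Y_j$ satisfy $|x-y|\gtrsim R_j$ and $|f(x)-f(y)|\lesssim R_j^{1/\eta}$. So $f$ is not a $(1,1/\theta)$-embedding when $\theta>\eta$.
\end{proof}

Taking $\eta=1-b/k$ shows that the range \eqref{HKbound} is optimal.

\begin{cor}\label{boxsharp}
Let $n$ be even and $0<b<n/2$. There is a countable compact set $Y\subseteq\R^{n+1}$ with $\dB Y\leq b$ such that no Lipschitz map $Y\to\R^n$ has a $\theta$-H\"older inverse for any $\theta>1-2b/n$.
\end{cor}

These examples can be added to any given space without changing its spectrum. Since spectra need not be monotonic \cite[Section 8]{FY}, the statement involves all parameters to the right of $\theta$.

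\begin{thm}\label{sharp}
Let $X_0$ be a compact metric space, let $n$ be even, and let $\theta\in(0,1)$.
\begin{enumerate}
\item If $2\dA^\vartheta X_0<n$ for some $\vartheta\in[\theta,1)$, then every compact metric space with the same spectrum as $X_0$ has a $(1,1/\theta)$-embedding into $\R^n$.
\item If $2\dA^\vartheta X_0>n$ for all $\vartheta\in[\theta,1)$, then some compact metric space with the same spectrum as $X_0$ has no $(1,1/\theta)$-embedding into $\R^n$.
\end{enumerate}
\end{thm}

\begin{proof}
The first part follows from Theorem \ref{main}, because a $(1,1/\vartheta)$-embedding is also a $(1,1/\theta)$-embedding.

For the second, write $n=2k$. Since $\psi_{X_0}(\theta)>k(1-\theta)$, we may choose $\eta\in(0,\theta)$ with $k(1-\eta)\leq\psi_{X_0}(\theta)$. Let $Y$ be given by Proposition \ref{complexes}. For $\vartheta\geq\theta$ we have $\psi_Y(\vartheta)\leq k(1-\vartheta)\leq\psi_{X_0}(\vartheta)$. For $\vartheta<\theta$ we have
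\[
\psi_Y(\vartheta) \ \leq \ k(1-\eta) \ \leq \ \psi_{X_0}(\theta) \ \leq \ \psi_{X_0}(\vartheta).
\]
The disjoint union of $X_0$ and $Y$, placed a large distance apart, therefore has the same spectrum as $X_0$. It contains $Y$, so it has no $(1,1/\theta)$-embedding into $\R^n$.
\end{proof}

\section{A converse to the bi-H\"older distortion estimates}

Theorem \ref{sharp} concerns the worst space with a given spectrum. We now consider an individual doubling space, and show that Proposition \ref{obstruction} is close to an equality. If the target may be any metric space, it is often exact.

\begin{thm}\label{images}
Let $X$ be a compact doubling space and $0<\alpha<\beta\leq1$. Then
\[
\Lambda_X(\alpha,\beta) \ \leq \ \inf_f\ \dA f(X) \ \leq \ \Lambda_X(\alpha,\beta)\vee\dA X,
\]
where the infimum is over all $(\alpha,\beta)$-embeddings of $X$ into metric spaces. In particular, the infimum equals $\Lambda_X(\alpha,\beta)$ whenever $\beta\dA X\leq\dB X$.
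\end{thm}

The last assertion follows from the others, since $\Lambda_X(\alpha,\beta)\geq\dB X/\beta$. For Euclidean targets there is an additive error. Some error is unavoidable, as the complexes of the previous section show.

\begin{thm}\label{additive}
Let $X$ be a compact doubling space, $0<\alpha\leq1$ and $\beta>\alpha$. Then
\[
\Lambda_X(\alpha,\beta) \ \leq \ n_X(\alpha,\beta) \ \leq \ \Lambda_X(\alpha,\beta)+4\dA X+3.
\]
\end{thm}

The \emph{Legendre--Assouad function} $\nu^\sharp_X(\alpha)=\sup_\theta\big(\psi_X(\theta)+\alpha\theta\big)$ is the Legendre transform of $-\psi_X$. It arises in harmonic analysis, see Beltran, Roos, Rutar and Seeger \cite{BRRS}. For $0<\alpha<\beta$ we have $\nu_X^\sharp(\alpha)\leq\beta$ if and only if $\Lambda_X(\alpha,\beta)\leq1$. Since $\Lambda_X(\epsilon\alpha,\epsilon\beta)=\Lambda_X(\alpha,\beta)/\epsilon$, Theorem \ref{additive} gives this function a geometric meaning.

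\begin{cor}\label{legendre}
For every compact doubling space $X$ and all $0<\alpha<\beta$,
\[
\lim_{\epsilon\to0}\ \epsilon\, n_X(\epsilon\alpha,\epsilon\beta) \ = \ \Lambda_X(\alpha,\beta).
\]
Two compact doubling spaces $X$ and $Y$ have the same Legendre--Assouad function on $(0,\infty)$ if and only if $n_X(\alpha,\beta)-n_Y(\alpha,\beta)$ is bounded on $\{0<\alpha\leq1,\ \beta>\alpha\}$.
\end{cor}

The lower bounds in both theorems are Proposition \ref{obstruction}. Rescaling does not change the spectrum of a doubling space, so for the rest of this section we assume that $\diam X\leq1$.

\subsection{A gauge adapted to the spectrum}

An efficient embedding must give more room to the crowded parts of $X$ than to the sparse parts. The next lemma decides how large the image of $B(x,r)$ should be. It is in the spirit of the deformation of a metric by a doubling measure \cite{VK,DS}.

\begin{lma}\label{gauge}
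Let $0<\alpha<\beta$, $D>\Lambda_X(\alpha,\beta)$ and $\lambda>\beta\vee(\dA X/D)$. There are $\epsilon>0$ and a function $a:X\times(0,2]\to(0,\infty)$ such that, for $x,y\in X$ and $0<r\leq R\leq2$,
\begin{enumerate}
\item[(G1)] $r^\beta\lesssim a(x,r)\lesssim r^\alpha$;
\item[(G2)] $(r/R)^\lambda\lesssim a(x,r)/a(x,R)\leq(r/R)^\epsilon$;
\item[(G3)] $|\log a(x,r)-\log a(y,r)|\leq\lambda\, d(x,y)/r$;
\item[(G4)] $\sum_{z\in Z}a(z,r)^D\lesssim(r/R)^{\epsilon D}a(x,R)^D$ for every $r$-separated set $Z\subseteq B(x,R)$.
\end{enumerate}
\end{lma}

\begin{proof}
Choose $s$ and $p$ with $\dA X<s<p$ and $\beta D<p<\lambda D$. Put $\kappa=(\beta-\alpha)(D-\Lambda_X(\alpha,\beta))>0$. Choose $\epsilon\in(0,\beta)$ with $4\epsilon D\leq\kappa$ and $\epsilon+p/D\leq\lambda$. Below, $\rho$ ranges over $1,1/2,1/4,\dots$, and $Z_\rho$ is a $\rho$-net of $X$.

We first claim that
\begin{equation}\label{uniform}
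\#\big(Z_\rho\cap B(x,R)\big) \ \lesssim \ R^{\alpha D}\rho^{-(\beta-2\epsilon)D}\qquad(x\in X,\ R\geq\rho).
\end{equation}
We may assume that $R=\rho^\theta$ with $\theta\in[0,1]$. Round $\theta$ down to a point $\theta_0$ of a fixed finite subset of $[0,1)$, in such a way that $\alpha D(\theta-\theta_0)\leq\kappa/4$. The left side of \eqref{uniform} is $\lesssim\rho^{-\psi_X(\theta_0)-\kappa/4}$, and the definition of $\Lambda_X$ gives $\psi_X(\theta_0)\leq(\beta-\alpha\theta_0)D-\kappa$. So the left side is $\lesssim\rho^{-(\beta-\alpha\theta)D+\kappa/2}$, which proves the claim.

Define
\[
m(x,r) \ = \ \sum_{\rho\leq r}\ \sum_{w\in Z_\rho}\rho^{(\beta-\epsilon)D}\Big(1+\frac{d(x,w)}{r}\Big)^{-p},\qquad a(x,r) \ = \ r^\epsilon\, m(x,r)^{1/D}.
\]
A single term gives $m(x,r)\gtrsim r^{(\beta-\epsilon)D}$. By \eqref{uniform}, summing over dyadic annuli and using $p>\alpha D$, the inner sum is $\lesssim r^{\alpha D}\rho^{\epsilon D}$. Hence $m(x,r)\lesssim r^{\alpha D}$, and (G1) follows. The logarithm of each term is a $p/r$-Lipschitz function of $x$, which gives (G3).

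The upper bound in (G2) holds because $m(x,r)\leq m(x,R)$. For the lower bound, the terms of $m(x,R)$ with $\rho\leq r$ sum to at most $(R/r)^pm(x,r)$. Since $p>s$, the other terms sum to
\[
\lesssim \ \sum_{r<\rho\leq R}\rho^{(\beta-\epsilon)D}(R/\rho)^s \ \lesssim \ r^{(\beta-\epsilon)D}(R/r)^p \ \lesssim \ (R/r)^pm(x,r).
\]

Finally, let $Z$ be as in (G4). For every $w\in X$,
\[
\sum_{z\in Z}\Big(1+\frac{d(z,w)}{r}\Big)^{-p} \ \lesssim \ \Big(1+\frac{d(x,w)}{R}\Big)^{-p}.
\]
Indeed, the left side is always bounded because $p>s$, and if $d(x,w)>2R$ it is $\lesssim(R/r)^s(d(x,w)/r)^{-p}\leq(d(x,w)/R)^{-p}$. Thus $\sum_{z\in Z}m(z,r)\lesssim m(x,R)$, which gives (G4).
\end{proof}

\subsection{Proof of Theorem \ref{images}}

The function $\Lambda_X(\alpha,\cdot)$ is continuous, and an $(\alpha,\beta')$-embedding is an $(\alpha,\beta)$-embedding if $\beta'<\beta$. So we may assume that $\beta<1$. Let $D>\Lambda_X(\alpha,\beta)\vee\dA X$, and apply Lemma \ref{gauge} with some $\lambda<1$. Put $\chi_{z,r}(x)=(1-d(x,z)/r)\vee0$ and
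\[
d'(x,y) \ = \ \sup_{z\in X,\ 0<r\leq1}\ a(z,r)\,\big|\chi_{z,r}(x)-\chi_{z,r}(y)\big|.
\]
We claim that
\begin{equation}\label{newmetric}
d'(x,y) \ \asymp \ a\big(x,d(x,y)\big)\qquad(x\neq y).
\end{equation}
For the lower bound take $z=x$ and $r=d(x,y)$. For the upper bound, a non-zero term has $z$ within $r$ of $x$ or $y$. By (G3) the right side of \eqref{newmetric} is symmetric in $x$ and $y$ up to a constant, so we may assume the former. The term is then $\lesssim a(x,r)\big(1\wedge d(x,y)/r\big)$, and this is $\lesssim a(x,d(x,y))$ by (G2).

Thus $d'$ is a metric, and by (G1) the identity map to $(X,d')$ is an $(\alpha,\beta)$-embedding. It remains to show that $\dA(X,d')\leq D$.

Let $W$ be a finite set, with at least two points, which is $A'$-separated and has diameter at most $A$ in the metric $d'$. Let $R$ be its $d$-diameter, and let $x\in W$ be an endpoint of a diameter. Then $W\subseteq B(x,R)$ and $a(x,R)\lesssim A$. For $j\geq0$, let $W_j$ consist of those $w\in W$ whose $d$-distance to $W\setminus\{w\}$ lies in $(2^{-j-1}R,2^{-j}R]$. This set is $2^{-j-1}R$-separated, and each of its points satisfies $a(w,2^{-j-1}R)\gtrsim A'$ by \eqref{newmetric} and (G2). Hence (G4) gives $\#W_j\lesssim2^{-j\epsilon D}(A/A')^D$. Summing over $j$ yields $\#W\lesssim(A/A')^D$. \qed

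\subsection{Proof of Theorem \ref{additive}}

We will prove that, if $\beta<1/2$, then
\begin{equation}\label{smallbeta}
n_X(\alpha,\beta) \ \leq \ \big[\Lambda_X(\alpha,\beta)\vee2\dA X\big]+2[\dA X]+3.
\end{equation}
The other cases follow. If $\alpha<1/2\leq\beta$, apply \eqref{smallbeta} with an exponent $\beta'$ slightly less than $1/2$, and note that $\Lambda_X(\alpha,\beta')\leq\dA X/\beta'$. If $\alpha\geq1/2$, apply Theorem \ref{main} with $\theta=\alpha/\beta$ to $(X,d^\alpha)$, whose Assouad dimension is at most $2\dA X$. In both cases $n_X(\alpha,\beta)\leq4\dA X+3$.

Assume, then, that $\beta<1/2$, and put
\[
k=[\dA X],\qquad D=\big[\Lambda_X(\alpha,\beta)\vee2\dA X\big]+1,\qquad m=D+2k.
\]
Apply Lemma \ref{gauge} with some $\lambda<1/2$, and let $t$ be given by Lemma \ref{ostrand}. Let $K$ be a large constant, and write
\[
r_i=K^{-i},\qquad \rho_i=tr_i/4,\qquad a_i(x)=a(x,r_i).
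\]
Implicit constants will be independent of $K$ unless we say otherwise. We construct $m+2$ coordinate functions. Two of them separate points whose gauges are very different, and the other $m$ separate points whose gauges are comparable. A pair $x,y$ has \emph{level} $i\geq1$ if $r_i<d(x,y)\leq r_{i-1}$.

\medskip
\emph{The first two coordinates.} Let $h_0$ be the sum of the functions $a_j$ over even $j\geq1$, and let $h_1$ be the sum over odd $j$. For a pair of level $i$, (G2) and (G3) give
\[
\sum_{j\leq i-2}|a_j(x)-a_j(y)| \ \lesssim \ a_i(x)\sum_{j\leq i-2}K^{\lambda(i-j)-(i-1-j)} \ \lesssim \ K^{2\lambda-1}a_i(x).
\]
Also $\sum_{j\geq l}a_j\lesssim a_l$ for every $l$, and $a_{i-1}(y)\asymp a_{i-1}(x)$. It follows that $|h_e(x)-h_e(y)|\lesssim a_{i-1}(x)$ for $e=0,1$. Suppose in addition that $a_i(x)\geq2a_i(y)$, and let $e$ have the parity of $i$. Then
\begin{equation}\label{different}
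h_e(x)-h_e(y) \ \geq \ \Big(\tfrac12-O(K^{2\lambda-1})-O(K^{-2\epsilon})\Big)a_i(x) \ \geq \ \tfrac14a_i(x),
\end{equation}
provided $K$ is large.

\medskip
\emph{The other coordinates.} For each $i\geq1$, take $m$ partitions $\mathcal Q_{i,1},\dots,\mathcal Q_{i,m}$ from Lemma \ref{ostrand} with $r=r_i/2$. Fix a point $z_P$ in each member $P$. Given coefficients $\xi_P\in[0,1]$, define
\[
g_{i,l}(x) \ = \ \sum_{P\in\mathcal Q_{i,l}}\xi_P\,a_{i-1}(z_P)\left(1\wedge\frac{\dist(x,X\setminus P)}{\rho_i}\right),
\]
and put $F_{i,l}=\sum_{j\leq i}g_{j,l}$ and $f_l=\sum_{j\geq1}g_{j,l}$. We have $|g_{j,l}|\lesssim a_{j-1}$, and
\[
|g_{j,l}(x)-g_{j,l}(y)| \ \lesssim \ a_{j-1}(x)\,d(x,y)/r_j \qquad\text{if } d(x,y)\leq r_{j-1}.
\]
By (G2), for any choice of the coefficients,
\begin{equation}\label{tail}
|f_l(x)-F_{i,l}(x)| \ \lesssim \ a_i(x),
\end{equation}
and, if $d(x,y)\leq r_{i-1}$,
\begin{equation}\label{head}
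\begin{aligned}
|F_{i-1,l}(x)-F_{i-1,l}(y)| \ &\lesssim \ a_i(x)\,\frac{d(x,y)}{r_i}\sum_{j<i}K^{\lambda(i-j+1)-(i-j)}\\
&\lesssim \ a_i(x)\,\frac{d(x,y)}{r_i}.
\end{aligned}
\end{equation}
The last step uses $\lambda<1/2$. In particular, a pair of level $i$ satisfies $|f_l(x)-f_l(y)|\lesssim Ka_{i-1}(x)$.

We choose the coefficients by induction on $i$. Let $Z$ be a $\rho_i$-net. Call $l$ \emph{intact} at $z\in Z$ if $\mathcal Q_{i,l}$ does not split $B(z,2\rho_i)$. All but at most $k$ indices are intact at $z$. If $l$ is intact at $z$, then $g_{i,l}$ is constant on $B(z,\rho_i)$, with value $\xi_Pa_{i-1}(z_P)$ where $P\ni z$. Call $(z,z')\in Z^2$ \emph{relevant} if
\[
r_i/2<d(z,z')\leq2r_{i-1}\qquad\text{and}\qquad 1/3\leq a_i(z)/a_i(z')\leq3.
\]
For a relevant pair, let $E_{z,z'}$ be the event that
\[
|F_{i,l}(z)-F_{i,l}(z')| \ \leq \ La_i(z)\qquad\text{for every $l$ intact at both $z$ and $z'$}.
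\]
Here $L$ is a large constant which does not depend on $K$.

Take the coefficients at level $i$ to be independent and uniform. The points $z$ and $z'$ lie in different members of every partition, and at least $m-2k=D$ indices are intact at both. Therefore
\[
\mathbb P(E_{z,z'}) \ \lesssim \ \left(\frac{a_i(z)}{a_{i-1}(z)}\right)^{D} \ \asymp \ \left(\frac{a_i(z')}{a_{i-1}(z)}\right)^{D},
\]
with constants depending on $L$. For fixed $z$, the sum of these probabilities over $z'$ is $\lesssim K^{-\epsilon D}$, by (G4) and (G2). The same holds with the roles of $z$ and $z'$ exchanged. Each event depends on at most $2m$ coefficients, and each member $P$ contains boundedly many points of $Z$. If $K$ is large, the local lemma therefore gives coefficients for which no $E_{z,z'}$ occurs.

Now let $x,y$ have level $i$, with $1/2<a_i(x)/a_i(y)<2$. Choose $z,z'\in Z$ within $\rho_i$ of $x$ and $y$ respectively. The pair $(z,z')$ is relevant, by (G3) and because $\rho_i\leq r_i/16$. So there is an index $l$, intact at both points, with $|F_{i,l}(z)-F_{i,l}(z')|>La_i(z)$. We have $g_{i,l}(x)=g_{i,l}(z)$ and $g_{i,l}(y)=g_{i,l}(z')$. Hence \eqref{tail} and \eqref{head} give
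\begin{equation}\label{comparable}
|f_l(x)-f_l(y)| \ \geq \ \big(L-O(1)\big)a_i(z) \ \geq \ a_i(z),
\end{equation}
provided $L$ was chosen large enough.

\medskip
Let $f=(h_0,h_1,f_1,\dots,f_m)$. By \eqref{different}, \eqref{comparable}, the upper bounds above and (G1), every pair of level $i$ satisfies
\[
r_i^\beta \ \lesssim \ |f(x)-f(y)| \ \lesssim \ Kr_{i-1}^\alpha.
\]
Since $K$ is fixed, $f$ is an $(\alpha,\beta)$-embedding into $\R^{m+2}$. This proves \eqref{smallbeta}. \qed

\section{Open problems and further work}\label{open}

For odd $n=2k+1$, Theorem \ref{main} gives an embedding when $\dA^\theta X<k+1/2$. The examples of Proposition \ref{complexes}, on the other hand, require the value $k+1$. The Menger--N\"obeling theorem suggests that the latter is the true threshold.

\begin{ques}
Does every compact metric space with $\dA^\theta X<k+1$ have a $(1,1/\theta)$-embedding into $\R^{2k+1}$?
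\end{ques}

The doubling property is used throughout the proof of Theorem \ref{additive}, although $\Lambda_X$ is finite as soon as the upper box dimension is.

\begin{ques}
Does the limit formula in Corollary \ref{legendre} hold for every compact metric space of finite upper box dimension?
\end{ques}

Our proof of Theorem \ref{endpoint} gives an exponent $A$ which grows as $2\dA X$ approaches $n$.

\begin{ques}
What is the best exponent $A$ in Theorem \ref{endpoint}, as a function of $n$ and $\dA X$?
\end{ques}

Finally, Fraser and Yu also introduced a dual \emph{lower spectrum}, which measures the thinnest parts of a space. It seems natural to expect it to govern maps onto Euclidean sets rather than into them.

\begin{ques}
Suppose that the lower spectrum of $X$ at $\theta$ exceeds $n$. Is there a Lipschitz map $X\to\R^n$ under which the image of every small ball of radius $r$ contains a ball of radius comparable to $r^{1/\theta}$?
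\end{ques}

\begin{thebibliography}{BRRS25}

\bibitem[ABN08]{ABN} I. Abraham, Y. Bartal and O. Neiman, \emph{Embedding metric spaces in their intrinsic dimension}, Proc. 19th ACM--SIAM Symposium on Discrete Algorithms (2008), 363--372.

\bibitem[AS16]{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[Ass83]{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem[BRRS25]{BRRS} D. Beltran, J. Roos, A. Rutar and A. Seeger, \emph{A fractal local smoothing problem for the wave equation}, arXiv:2501.12805.

\bibitem[CT24]{CT} E. K. Chrontsios-Garitsis and S. Troscheit, \emph{Minkowski weak embedding theorem}, preprint, 2024.

\bibitem[DS97]{DS} G. David and S. Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem[FO96]{FO} C. Foias and E. Olson, \emph{Finite fractal dimension and H\"older--Lipschitz parametrization}, Indiana Univ. Math. J. \textbf{45} (1996), 603--616.

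\bibitem[Fra21]{Fraser} J. M. Fraser, \emph{Assouad dimension and fractal geometry}, Cambridge Tracts in Mathematics 222, Cambridge University Press, 2021.

\bibitem[FY18]{FY} J. M. Fraser and H. Yu, \emph{New dimension spectra: finer information on scaling and homogeneity}, Adv. Math. \textbf{329} (2018), 273--328.

\bibitem[GKL03]{GKL} A. Gupta, R. Krauthgamer and J. R. Lee, \emph{Bounded geometries, fractals, and low-distortion embeddings}, Proc. 44th IEEE Symposium on Foundations of Computer Science (2003), 534--543.

\bibitem[HK99]{HK} B. R. Hunt and V. Yu. Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999), 1263--1275.

\bibitem[LG10]{LeGall} J.-F. Le Gall, \emph{Geodesics in large planar maps and in the Brownian map}, Acta Math. \textbf{205} (2010), 287--360.

\bibitem[Ma\~n81]{Mane} R. Ma\~n\'e, \emph{On the dimension of the compact invariant sets of certain non-linear maps}, Lecture Notes in Math. 898, Springer, 1981, 230--242.

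\bibitem[MR19]{MR} A. Margaris and J. C. Robinson, \emph{Embedding properties of sets with finite box-counting dimension}, Nonlinearity \textbf{32} (2019), 3523--3547.

\bibitem[Mat03]{Matousek} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem[MPX13]{MPX} G. L. Miller, R. Peng and S. C. Xu, \emph{Parallel graph decompositions using random shifts}, Proc. 25th ACM Symposium on Parallelism in Algorithms and Architectures (2013), 196--203.

\bibitem[NN12]{NN} A. Naor and O. Neiman, \emph{Assouad's theorem with dimension independent of the snowflaking}, Rev. Mat. Iberoam. \textbf{28} (2012), 1123--1142.

\bibitem[OR10]{OR} E. J. Olson and J. C. Robinson, \emph{Almost bi-Lipschitz embeddings and almost homogeneous sets}, Trans. Amer. Math. Soc. \textbf{362} (2010), 145--168.

\bibitem[Ost71]{Ostrand} P. A. Ostrand, \emph{Covering dimension in general spaces}, General Topology and Appl. \textbf{1} (1971), 209--221.

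\bibitem[Rut24]{Rutar} A. Rutar, \emph{Attainable forms of Assouad spectra}, Indiana Univ. Math. J. \textbf{73} (2024), 1331--1356.

\bibitem[Tro21]{Troscheit} S. Troscheit, \emph{On quasisymmetric embeddings of the Brownian map and continuum trees}, Probab. Theory Related Fields \textbf{179} (2021), 1023--1046.

\bibitem[VK88]{VK} A. L. Vol'berg and S. V. Konyagin, \emph{On measures with the doubling condition}, Math. USSR-Izv. \textbf{30} (1988), 629--638.

\end{thebibliography}

\end{document}
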